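\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\FP}{\mathrm{f.p.}\!\!}

\begin{document}

\title{Tilted Fulde-Ferrell superfluidity in Raman spin-orbit coupled Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A three-dimensional Fermi gas dressed by two detuned Raman beams is expected
to form a Fulde-Ferrell (FF) superfluid with its pair momentum locked to the
beam axis. Here we show analytically, in weak-coupling mean-field theory at
zero temperature, that this locking fails. In an explicit range of strong
Raman coupling or low density, every axial FF solution with a Bogoliubov Fermi
surface has a negative transverse superfluid density. In the dilute limit,
which includes the unitary gas, we minimize the energy exactly over all
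periodic order parameters that vary along the beams. An FF state with tilted
momentum lies below all of them over more than half of the superfluid range of
detuning. It also survives beyond the axial phase boundary, and we obtain its
critical detuning and momentum in closed form. The superfluid therefore breaks
spontaneously a spatial symmetry that the Raman beams leave intact.
\end{abstract}

\maketitle

Cooper pairs can condense at nonzero momentum when the Fermi surfaces of their
constituents do not match. The resulting Fulde-Ferrell (FF) \cite{FF} and
Larkin-Ovchinnikov (LO) \cite{LO} states have been sought in superconductors,
quark matter and cold atoms \cite{Casalbuoni}. In an isotropic
three-dimensional (3D) system they occupy a narrow window of parameters.
Spin-orbit coupling widens that window, because a Zeeman field then displaces
the Fermi surfaces in a definite direction \cite{Barzykin,Dimitrova}.

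Raman-dressed Fermi gases \cite{Wang,Cheuk} offer a clean setting for this
mechanism. Liu and Hu \cite{LiuHu} minimized the mean-field energy of the 3D
unitary gas numerically, using one plane wave $\Delta e^{iqz}$ along the Raman
axis. They found that the FF state fills most of the phase diagram, and argued
that the spin-orbit coupling fixes its direction. Related predictions exist
for this and other couplings \cite{Shenoy,Zheng,Dong}, and for the equivalent
problem of a conical ferromagnet \cite{Meng}. An axial plane-wave ansatz,
however, can detect neither a better profile along the axis nor an instability
across it.

In this Letter we settle both questions for weak pairing at zero temperature.
Let $\Omega_R$ be the Raman coupling, $\delta$ the detuning, $E_R$ the recoil
energy, and $\varepsilon_F$ the Fermi energy measured from the band bottom. We
take $\Omega_R>4E_R$ and $\varepsilon_F<\Omega_R$, so that one band with one
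minimum is occupied, and define
\begin{equation}
\eta=\frac{4E_R\,\varepsilon_F}{(\Omega_R-4E_R)^2}.
\end{equation}
Writing $\Delta_0$ for the order parameter at $\delta=0$, we show the
following.

(i) For $\eta\le5/16$, every axial FF solution that has a surface of
zero-energy excitations (a Bogoliubov Fermi surface) is a saddle point.
Tilting its momentum lowers the energy.

(ii) For $\eta\to0$, no periodic profile $\Delta(z)$ lies below the best axial
plane wave. Such profiles cease to be superfluid at $\eta\delta=3.191\Delta_0$.

(iii) For $\eta\to0$, a tilted plane wave lies below all these profiles and
below the normal state whenever
\begin{equation}
\frac53<\frac{\eta\delta}{\Delta_0}<(\sqrt3-1)\,e^{2/3+\sqrt3/2}\simeq3.390 .
\label{window}
\end{equation}
The upper end is the exact critical detuning among all order parameters
$\Delta(z)e^{i\mathbf q_\perp\cdot\mathbf r}$.

Table~\ref{tab} collects the phase diagram. The axial FF state is unstable over
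$48\%$ of its range of detuning. The closest earlier result is that of Wu
\textit{et al.} \cite{Wu}, who found numerically competing FF states in the
two-dimensional Raman gas, including some with off-axis momentum. Negative
superfluid density is a known signal of instability in gapless superfluids
\cite{WuYip}, although gapless FF states of the two-dimensional Rashba gas can
pass this test \cite{Xu,Cao}. Saddle points of FF solutions have also been
found numerically in lattices without spin-orbit coupling \cite{Sun}. The
polar form of pairing that appears below has been studied with a uniform
Fermi-surface mismatch \cite{Gubankova} and under imposed flow \cite{Autti}.

\begin{table}[t]
\caption{Zero-temperature phases at weak pairing for $\eta\to0$. Here $n$ is
the density, $n_\perp$ the transverse superfluid density, and BFS stands for
Bogoliubov Fermi surface.}
\label{tab}
\begin{ruledtabular}
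\begin{tabular}{lll}
$\eta\delta/\Delta_0$ & Best $\Delta(z)$ & Effect of a tilt\\ \hline
$0$ to $5/3$ & FF, nodal ring & $n_\perp=n$\\
$5/3$ to $3.191$ & FF with BFS & $n_\perp<0$, tilted FF lower\\
$3.191$ to $3.390$ & normal & tilted FF lower\\
above $3.390$ & normal & no gain
\end{tabular}
\end{ruledtabular}
\end{table}

We use the model of Ref.~\cite{LiuHu} with $\hbar=2m=1$, so that $E_R=k_R^2$.
The single-particle Hamiltonian is
\begin{equation}
k^2+(2k_Rk_z+\delta/2)\sigma_z+h\sigma_x,\qquad h=\Omega_R/2,
\end{equation}
and opposite spins have a contact interaction with scattering length $a_s$. We
take $\delta>0$ and set
\begin{gather}
B=\sqrt{h^2+4k_R^2k_z^2},\qquad S=2k_Rk_z/B,\nonumber\\
\kappa=1-4E_R/\Omega_R,\qquad q_0=k_R\delta/(h\kappa).
\end{gather}
At large $\Omega_R$, $q_0$ reduces to the estimate $2k_R\delta/\Omega_R$ of
Ref.~\cite{LiuHu}. Weak pairing means the usual leading order as
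$\Delta_0\to0$ at fixed $\delta/\Delta_0$. This is our only approximation to
mean-field theory, and at this order fixing the density or the chemical
potential is equivalent.

The lower band has energy
$\varepsilon_{\mathbf k}=k^2+h-B-\delta S/2+O(\delta^2)$. Its Fermi surface
extends over $|k_z|\le K$, and we write $S_F=S(K)$. A singlet field
$\Delta e^{i\mathbf q\cdot\mathbf r}$ couples the band states
$\mathbf q/2\pm\mathbf k$ with amplitude $D=\Delta S$, which vanishes on the
ring $k_z=0$. The quasiparticle energies are $x\pm\sqrt{\xi^2+D^2}$. Here
$\xi$ is the mean energy of the two states relative to the Fermi level, and $x$
is half their difference:
\begin{equation}
x=\frac S2\Big[\frac{q_z}{k_R}(B-2E_R)-\delta\Big]+q_\perp k_\perp\cos\phi .
\label{x}
\end{equation}
Each pair of states contributes $\xi-\max(\sqrt{\xi^2+D^2},|x|)$ to the energy.
Integration over $\xi$ gives the energy density relative to the normal gas,
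\begin{equation}
F=\frac1{4\pi^2}\int_0^K\!dk_z\,\langle f(D,x)\rangle_\phi ,
\label{F}
\end{equation}
where $f(0,x)=0$ and
\begin{align}
\partial_xf&=x-\sgn(x)\,\mathrm{Re}\sqrt{x^2-D^2},\nonumber\\
\frac{\partial f}{\partial D^2}&=\frac12\ln
\frac{\big||x|+\sqrt{x^2-D^2}\big|}{\Delta_0S}.
\label{f}
\end{align}
The interaction and all states far from the Fermi surface enter only through
$\Delta_0$.

The dilute unitary gas is weakly paired in this sense. At $\delta=0$ and at the
two-body threshold, the singlet propagator for total momentum $\mathbf q$ is
\begin{equation*}
\Big[\mathcal E-\frac{16E_Rk_z^2}{\mathcal E}
\Big(1+\frac{4h^2}{\mathcal E^2-4h^2-4E_Rq_z^2}\Big)\Big]^{-1},
\end{equation*}
with $\mathcal E=2k^2+q^2/2+2h$. For $h>2E_R$ it is largest at $\mathbf q=0$.
Subtracting $1/2k^2$ and integrating locates the Raman-induced resonance
\cite{Williams} at
\begin{equation}
\frac1{a_c}=\sqrt h-\int_0^1\!\frac{4E_Ru^2\,du}{\sqrt h+\sqrt{2h-4E_Ru^2}}
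>\frac{\sqrt h}{3}.
\end{equation}
At low density the gap equation then gives
$\ln(\varepsilon_F/\Delta_0)\simeq3\pi(a_c^{-1}-a_s^{-1})/(KS_F^2)$. This is
large for every $a_s^{-1}<a_c^{-1}$, including $a_s^{-1}=0$.

We first classify the axial solutions, $q_\perp=0$. Label the Fermi surface by
$t=(B-h)/\beta\in[0,1]$, where $\beta=B(K)-h$. With $\zeta=\beta/(h\kappa)$ one
finds $\eta=\zeta(\zeta+2)/4$, so $\eta\le5/16$ means $\zeta\le1/2$. Since
$dk_z=dB/(2k_RS)$, the condition $\partial F/\partial q_z=0$ reads
\begin{gather}
\int_0^1W(t)\,\frac{\partial_xf}{S}\,dt=0,\label{current}\\
W(t)=\sqrt{t(2h+\beta t)}\;\frac{h\kappa+\beta t}{h+\beta t}.\nonumber
\end{gather}
The factor $\partial_xf/S$ is an odd function of $x/S$ with the sign of $x$.
Hence $x$ must change sign on $0<t<1$, and we can write
\begin{equation}
\frac xS=\frac{q_z\beta}{2k_R}(t-\alpha),\qquad q_z=\frac{q_0}{1+\zeta\alpha},
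\label{alpha}
\end{equation}
with $0<\alpha<1$. In fact $\alpha>1/2$. Otherwise each negative contribution
to Eq.~(\ref{current}), at $t=\alpha-r$, would be outweighed by the one at
$t=\alpha+r$, because $W$ increases.

Set $d=2k_R\Delta/(q_z\beta)$ and $I=[\alpha-d,\alpha+d]$. A Bogoliubov Fermi
surface exists where $|x|>D$, that is, for $t\notin I$. Since $\alpha>1/2$,
there is one precisely when $d<\alpha$.

If there is none, Eqs.~(\ref{f}) and (\ref{current}) give $\Delta=\Delta_0$ and
$\alpha=\alpha_0\equiv\int tW\,dt/\int W\,dt$. The requirement $d\ge\alpha$
becomes
\begin{equation}
\delta\le\delta_*=2\Delta_0\Big(1+\frac1{\zeta\alpha_0}\Big).
\label{dstar}
\end{equation}
Every axial solution with $\delta>\delta_*$ therefore has a Bogoliubov Fermi
surface.

The superfluid does extend past $\delta_*$. There
$F\propto\int S\,[(t-\alpha_0)^2-\alpha_0^2/2]\,dt$, and $\alpha_0\ge3/5$
because $W/\sqrt t$ increases. On any interval $[\tau,1]\subset[0,1]$ the mean
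of $(t-\alpha_0)^2$ is at most
$\max\{\alpha_0^2/3,(1-\alpha_0)^2\}<\alpha_0^2/2$. The increasing weight $S$
is a superposition of such intervals, so $F<0$.

We now test these solutions against a tilt. Define
\begin{equation*}
\gamma_I(t)=\mathrm{Re}\sqrt{d^2-(t-\alpha)^2},\quad
\rho_I(t)=\mathrm{Re}\frac{|t-\alpha|}{\sqrt{(t-\alpha)^2-d^2}} .
\end{equation*}
These are related by $\rho_I-1=\mathcal D\gamma_I$, where
\begin{equation}
(\mathcal D\gamma)(t)=\frac1\pi\,\FP\int\frac{\gamma(s)\,ds}{(s-t)^2}
\end{equation}
is the derivative of the Hilbert transform, a symmetric operator, and f.p.\
denotes the finite part. Equations (\ref{x})--(\ref{f}) give
\begin{equation}
n_\perp\equiv2\frac{\partial^2F}{\partial q_\perp^2}
=\frac1{4\pi^2}\int_0^K\!dk_z\,k_\perp^2\,[1-\rho_I(t)] .
\label{nperp}
\end{equation}
Without a Bogoliubov Fermi surface $\rho_I=0$ and $n_\perp=n$.

With one, $I$ lies in $t>0$. We have
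$k_\perp^2dk_z\propto p(t)t^{-1/2}dt$, where $p=(1-t)g(t)$ for $t\le1$, $p=0$
for $t>1$, and
\begin{equation}
g(t)=\frac{(2h\kappa+\beta+\beta t)(h+\beta t)}{\sqrt{2h+\beta t}} .
\end{equation}
The symmetry of $\mathcal D$ then gives, up to a positive factor,
\begin{equation}
n_\perp\propto-\!\int\!\gamma_I\Lambda\,ds,\quad
\Lambda(s)=\FP\int_0^\infty\!\!\frac{p(t)\,dt}{\sqrt t\,(t-s)^2}.
\label{Lambda}
\end{equation}
For $s>1$ the integral is an ordinary one and $\Lambda>0$.

For $0<s<1$ we need two properties of the increasing function $g$. First, it is
convex. With $v=2h+\beta t\ge2h$ and $c_0=\beta-2h(1-\kappa)\le h/2$, its
second derivative has the sign of $3v^2+(h-c_0)v-3c_0h>0$. Second, since
$\beta/h\le\zeta\le1/2$,
\begin{equation}
\frac{g'(1)}{g(1)}=\frac{\zeta}{2(1+\zeta)}+\frac12
-\frac{h^2}{(h+\beta)(2h+\beta)}\le\frac25 .
\label{g}
\end{equation}
The finite parts of $\int_0^\infty t^{\pm1/2}(t-s)^{-2}dt$ vanish. We may thus
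subtract from $p$ its tangent at $s$, after which Eq.~(\ref{Lambda}) converges.
Now $p''\ge-2g'(1)$ on $(0,1)$, and $p'$ jumps by $g(1)$ at $t=1$. Taylor's
formula gives $\Lambda\ge\Lambda_-$, where
\begin{multline}
\Lambda_-(s)=-2g'(1)\\
+\int_1^\infty\!\frac{dt}{\sqrt t}
\Big[\frac{g(1)(t-1)+g'(1)(t-1)^2}{(t-s)^2}-g'(1)\Big].
\end{multline}
This function is increasing and convex on $(0,1)$. Because $\alpha>1/2$, we
have $\gamma_I(s)\ge\gamma_I(1-s)$ for $s>1/2$, so the weight $\gamma_I$
restricted to $(0,1)$ has mean at least $1/2$. By Jensen's inequality the
weighted average of $\Lambda_-$ is at least
\begin{align}
\Lambda_-(\tfrac12)&=(3\ell-2)\,g(1)-(1+\tfrac52\ell)\,g'(1)\nonumber\\
&\ge2(\ell-\tfrac65)\,g(1)>0,
\end{align}
where $\ell=\sqrt2\ln(1+\sqrt2)\simeq1.246$. Hence $n_\perp<0$, which proves
(i).

In terms of the Fermi energy $E_F=k_F^2$ of the undressed gas,
$\varepsilon_F\le2^{2/3}E_F$. At the ratio $k_F=1.6k_R$ of Ref.~\cite{Wang},
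the condition $\eta\le5/16$ therefore holds for all $\Omega_R\ge4.4E_F$.

We next take $\eta\to0$, which is reached by lowering the density or raising
$\Omega_R$. With $u=k_z/K$ we then have $t=u^2$, $S=S_Fu$,
$k_\perp^2=\varepsilon_F(1-u^2)$ and $\zeta=2\eta$. Define $A=\eta\delta$ and
parametrize the momentum by
\begin{equation}
q_z=q_0(1-2\eta\alpha),\qquad q_\perp=2\eta\sqrt\kappa\,q_0\,b .
\label{q}
\end{equation}
Equation (\ref{x}) becomes
\begin{equation}
x=SA\,(y-\alpha),\qquad y=u^2+\frac{b\sqrt{1-u^2}}{u}\cos\phi .
\end{equation}
Now $\alpha_0=3/5$, and the threshold (\ref{dstar}) is $A=5\Delta_0/3$. The
instability sets in abruptly. As $\alpha-d\to0^+$, the integral
$\int_0^{\alpha-d}t^{-1/2}\rho_I\,dt$ tends to $\pi\sqrt{\alpha/2}$. By
Eq.~(\ref{nperp}), $n_\perp/n$ jumps from $1$ to
\begin{equation}
1-\frac{3\pi}4\sqrt{\frac3{10}}\simeq-0.29 .
\end{equation}

In this limit the plane-wave ansatz can be dropped. Consider
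$\Delta(\mathbf r)=\tilde\Delta(z)e^{iq_0z+i\mathbf q_\perp\cdot\mathbf r}$,
where the envelope $\tilde\Delta$ is smooth and periodic up to a phase, and is
otherwise arbitrary on the scale of the coherence length. This includes LO
stripes and soliton lattices. The pairing amplitude and the axial velocity
$Sh\kappa/k_R$ are both proportional to $S$. The Andreev Hamiltonian
\cite{Andreev} at every point of the Fermi surface is therefore
$SA(y-\mathcal L)$, with one and the same Dirac operator
\begin{equation}
\mathcal L=\frac1A\begin{pmatrix}i(h\kappa/k_R)\partial_z&-\tilde\Delta\\
-\tilde\Delta^*&-i(h\kappa/k_R)\partial_z\end{pmatrix}.
\end{equation}
This is the operator of the chiral Gross-Neveu model \cite{Basar}, here
sampled at a continuum of Fermi levels $y$.

We use the following known properties of periodic Dirac operators
\cite{Korotyaev}. The quasimomentum $k(\lambda)$, normalized to $k=\lambda$ for
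$\tilde\Delta=0$, is analytic in the upper half-plane. On the real axis
$\gamma=\mathrm{Im}\,k\ge0$ is the Lyapunov exponent, and
$\rho=\mathrm{Re}\,k'\ge0$ is the density of states relative to the normal one.
They satisfy
\begin{equation}
k(\lambda)=\lambda+\frac1\pi\!\int\!\frac{\gamma(s)\,ds}{s-\lambda},\qquad
\int\!\gamma\,ds=\frac{\pi\overline{|\tilde\Delta|^2}}{2A^2},
\label{trace}
\end{equation}
where the bar is a spatial average. In particular $\rho-1=\mathcal D\gamma$. A
plane wave has $\gamma=\gamma_I$ and $\rho=\rho_I$.

The energy change at one Fermi point is proportional to
$-|S|\int|\lambda-y|(\rho-1)\,d\lambda$. Insert Eq.~(\ref{trace}) and
integrate by parts. The result is proportional to
$|S|\int\gamma(s)\ln|s-y|\,ds$, plus a cutoff term proportional to
$\overline{|\tilde\Delta|^2}$ that is absorbed into $\Delta_0$. The sum over
$\mathbf k_\perp$ has measure $|u|\,du\,d\phi$. Fixing the constants by
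comparison with Eq.~(\ref{F}), we obtain
\begin{gather}
F=\frac{KS_F^2A^2}{12\pi^3}\int\!\gamma(\lambda)
\Big[\ln\frac{2A}{\Delta_0}+J(\lambda,b)\Big]d\lambda,\label{master}\\
J(\lambda,b)=3\int_0^1u^2\,\langle\ln|y-\lambda|\rangle_\phi\,du .
\end{gather}
The bracket is proportional to the inverse pair susceptibility of the normal
gas, yet Eq.~(\ref{master}) holds at any amplitude. Since $\gamma\ge0$, and a
weak plane wave concentrates $\gamma$ at any chosen point, a state with $F<0$
exists if and only if the bracket is negative somewhere.

To prove (ii), let $J_0(\lambda)=J(\lambda,0)$. Its derivative is negative for
$\lambda<0$, positive for $\lambda>1$, and equal to
$3(\sqrt\lambda\artanh\sqrt\lambda-1)$ in between. It changes sign only at
$\alpha_*\simeq0.6948$, where $J_0=\ln(1-\alpha_*)-2/3$. Axial superfluidity
thus ends at
\begin{equation}
A_{\rm ax}=\frac{e^{2/3}\Delta_0}{2(1-\alpha_*)}\simeq3.191\,\Delta_0 .
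\end{equation}

For $A<A_{\rm ax}$ we decompose $J_0$ over nested intervals, adapting an idea
of Buyarov and Rakhmanov from potential theory \cite{Buyarov}. For
$I=[\lambda_1,\lambda_2]$ of half-width $d$, define
\begin{equation*}
M=\int J_0'\gamma_I\,ds,\qquad
C_j=\frac1{2\pi d}\int\frac{J_0'\gamma_I\,ds}{|s-\lambda_j|},
\end{equation*}
so that $\mathrm dM=\pi d\,(C_2\,\mathrm d\lambda_2-C_1\,\mathrm d\lambda_1)$.
If $M=0$, the single sign change of $J_0'$ implies $\alpha_*\in I$ and
$C_1<0<C_2$. At fixed $d$, $M$ therefore crosses zero exactly once as $I$ moves
from left to right. Call the resulting interval $I_d$. Along this family
\begin{equation}
2C_1\,\mathrm d\lambda_1=2C_2\,\mathrm d\lambda_2\equiv\mathrm dc>0,
\label{dc}
\end{equation}
so the intervals are nested. They grow from the point $\alpha_*$ to the whole
line, since for $d\ge3/5$ their center is $3/5$.

For $\lambda\notin I$, consider the average
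$\Psi=\int_IJ_0(s)\,\mathrm d\Theta(s)$ with
\begin{equation*}
\Theta(s)=\frac2\pi\arctan
\sqrt{\frac{(s-\lambda_1)(\lambda-\lambda_2)}{(\lambda_2-s)(\lambda-\lambda_1)}} .
\end{equation*}
Differentiating $\Psi=J_0(\lambda_2)-\int_IJ_0'\Theta\,ds$ gives
\begin{equation*}
\frac{\partial\Psi}{\partial\lambda_j}
=C_j\frac{\sqrt{(\lambda-\lambda_1)(\lambda-\lambda_2)}}{|\lambda-\lambda_j|}.
\end{equation*}
By Eq.~(\ref{dc}), $\mathrm d\Psi=\rho_{I_d}(\lambda)\,\mathrm dc$. Moreover
$\Psi=J_0(\alpha_*)$ at $d=0$, and $\Psi\to J_0(\lambda)$ when an endpoint
reaches $\lambda$. Hence
\begin{equation}
J_0(\lambda)=J_0(\alpha_*)+\int\rho_{I_d}(\lambda)\,\mathrm dc .
\label{layers}
\end{equation}
For any profile, the symmetry of $\mathcal D$ gives
$\int\gamma(\rho_I-1)=\int\gamma_I(\rho-1)$. As $\gamma$ and $\rho$ are
nonnegative,
\begin{equation}
\int\gamma\,\rho_{I_d}\,d\lambda\ge
\max\Big\{0,\ \int\gamma\,d\lambda-\frac{\pi d^2}2\Big\}.
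\label{ineq}
\end{equation}
By nesting, the plane wave $\gamma=\gamma_{I_{d'}}$ gives equality for all $d$
at once. Equations (\ref{master}), (\ref{layers}) and (\ref{ineq}) show that it
has the lowest energy among all profiles with the same mean square amplitude.
This proves (ii).

To prove (iii), we minimize $J(\alpha,b)$ over all $\alpha$ and $b\ge0$. Put
$X=u(u^2-\alpha)$, $Y=b\sqrt{1-u^2}$ and
\begin{equation*}
P(t)=X^2-Y^2=t(t-\alpha)^2-b^2(1-t).
\end{equation*}
The azimuthal average gives
\begin{equation}
J=\ln b-1+3\int_{P>0}u^2\arcosh\frac{|X|}{Y}\,du .
\label{J}
\end{equation}
For $0<\alpha\le1$, the cubic $P$ has a double root in $(0,\alpha)$ on the
curve
\begin{equation}
\alpha=\frac{(1-\sigma)(2+\sigma)}2,\qquad
b=\frac{1-\sigma}2\sqrt{1-\sigma^2},
\label{curve}
\end{equation}
with $0\le\sigma<1$. On it, $P=[t-(1-\sigma)/2]^2(t-1+\sigma^2)$.
Geometrically, the two Fermi surfaces being paired touch there, as they do at
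the optimal momentum of a two-dimensional FF state \cite{Shimahara}. We claim
that the minimum of $J$ lies on this curve.

Below the curve, $P$ has three real roots, $0<t_1<t_2<\alpha\le t_3\le1$. The
function $t(t-\alpha)/\sqrt P-\sqrt t$ is then analytic in the upper half-plane
and decays as $t^{-3/2}$, so its integral over the real line vanishes. On
$(t_1,t_2)$ both $\sqrt P$ and $t-\alpha$ are negative. Taking the real part,
we find
\begin{align}
b\,\partial_bJ&=1-\frac32\,\mathrm{Re}\int_0^1
\frac{t|t-\alpha|}{|P|^{1/2}}\,\theta(P)\,dt\nonumber\\
&=\frac32\int_1^\infty\Big[\frac{t(t-\alpha)}{\sqrt P}-\sqrt t\Big]dt<0,
\end{align}
where $\theta$ is the step function. The inequality holds because
$P>t(t-\alpha)^2$ for $t>1$. Thus $J$ falls as $b$ rises to the curve.

Above the curve with $\alpha<1$, and also for $\alpha\le0$, we have $X>0$
wherever $P>0$. By Eq.~(\ref{J}), $J$ then falls as $\alpha$ increases. For
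$\alpha>1$ we have $X<0$, and $J$ falls as $\alpha$ decreases. Finally, on the
half-line $\alpha=1$, $b\ge1/2$, one has $J=\ln b-1$, which is smallest at the
endpoint $\sigma=0$ of the curve. This establishes the claim.

On the curve,
\begin{equation*}
\frac{d}{du}\arcosh\frac XY=\frac{\sigma+2(1-u^2)}{(1-u^2)\sqrt{u^2-1+\sigma^2}} .
\end{equation*}
Integration by parts turns the last term of Eq.~(\ref{J}) into
\begin{multline*}
\int_{\sqrt{1-\sigma^2}}^1
\frac{2(1-u^3)+\sigma u+\sigma/(1+u)}{\sqrt{u^2-1+\sigma^2}}\,du\\
=2\artanh\sigma-2\sigma+\tfrac43\sigma^3+\sigma^2-\tfrac12\ln(1-\sigma^2).
\end{multline*}
Therefore
\begin{align}
J&=\ln\frac{1+\sigma}2-1-2\sigma+\sigma^2+\frac43\sigma^3,\nonumber\\
\frac{dJ}{d\sigma}&=\frac{(2\sigma+1)(2\sigma^2+2\sigma-1)}{1+\sigma}.
\end{align}
The unique minimum is at $\sigma=(\sqrt3-1)/2$, where
\begin{gather}
\alpha=\frac34,\qquad
b=\frac{3-\sqrt3}4\Big(\frac34\Big)^{1/4}\simeq0.295,\nonumber\\
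J_{\min}=\ln\frac{1+\sqrt3}4-\frac{\sqrt3}2-\frac23 .
\end{gather}
By Eq.~(\ref{master}), states with $F<0$ exist exactly for
$A<A_c=\Delta_0e^{-J_{\min}}/2$. This is the upper end of Eq.~(\ref{window}).

For $A_{\rm ax}\le A<A_c$, a tilted wave has $F<0$ and no axial profile does.
For $5\Delta_0/3<A<A_{\rm ax}$, the best axial profile is a plane wave by (ii),
and a tilt lowers its energy by (i). This completes the proof of (iii). As
$A\to A_c$ the amplitude of the best plane wave vanishes, and its momentum
tends to
\begin{equation}
q_z=q_0\big(1-\tfrac32\eta\big),\qquad
q_\perp\simeq0.590\,\eta\sqrt\kappa\,q_0 ,
\end{equation}
with an azimuth that is chosen spontaneously.

The tilt angle is of order $\eta$, but its effect on the spectrum is comparable
to the gap. Momentum-resolved radio-frequency spectroscopy \cite{Stewart},
proposed in Ref.~\cite{LiuHu} to measure $q_z$, probes the lower quasiparticle
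branch, whose edge lies at $x-|D|$. In an axial state this edge does not depend
on $\phi$. In a tilted state it acquires the term
$bAS_F\sqrt{1-u^2}\cos\phi$. Near $A_c$ we have $bA\simeq1.00\,\Delta_0$, so the
modulation is on the scale of the zero-detuning gap $S_F\Delta_0$.

In summary, spin-orbit coupling does not always fix the direction of FF pairing
in the 3D Raman gas. In the dilute limit the axial plane wave is the best
profile along the beams, but throughout the window (\ref{window}) the lowest
state must also vary across them. These are zero-temperature, weak-pairing
results. They do not cover the strongly paired point $\Omega_R=2E_F$,
$k_R=k_F$ examined in Ref.~\cite{LiuHu}. At unitarity the gap in our regime is
exponentially small, so an experiment would need to raise it by tuning $a_s$
toward $a_c$. We have not excluded a first-order tilt below $\delta_*$, or
crystals built from several tilted waves. Neither could shrink the window
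(\ref{window}) in which the transverse symmetry is broken.

\end{document}
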